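\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Random Structures in PAC and Pseudofinite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Th}{Th}
\def\nn{\mathbb{N}}
\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\ee{\mathbb{E}}
\def\mm{\mathbb{M}}

\begin{document}
\maketitle

\section{Introduction}

This article strengthens Beyarslan's answer \cite{Be} to a question of Macpherson on random hypergraphs, and goes on to the problem behind it:

``Which random structures can be interpreted in which PAC fields?''

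A field $K$ is {\em pseudo algebraically closed} (PAC) when all absolutely irreducible varieties over $K$ have $K$-points. By Ax \cite{Ax}, the infinite models of the theory of finite fields, called {\em pseudofinite fields}, are the perfect PAC fields with absolute Galois group $\widehat{\zz}$.

In 1980 Duret \cite{Du} found the independence property in every PAC field that is not separably closed. Beyarslan defined the random $n$-hypergraph in every pseudofinite field, and the published version of \cite{Be} covers the $e$-free perfect PAC fields. Her polynomials have alternating Galois groups and depend on the characteristic. Later Hempel \cite{He} proved that every PAC field that is not separably closed has the $n$-independence property for all $n$. That property concerns one well chosen array of parameters, whereas the axioms of a random hypergraph concern all parameters. Beyarslan and Hrushovski \cite{BH}, and then Beyarslan and Chatzidakis \cite{BC}, showed that the symmetries of types in a pseudofinite field $F$ are controlled by the set of primes
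$$P(F)=\{p\neq \mathrm{char}\,F : F \text{ contains the $p^k$-th roots of unity for all } k\}.$$
This set is empty for almost all completions of the theory \cite{BH}.

We prove three results. The first removes all unnecessary hypotheses from Beyarslan's theorem.

\medskip
{\bf A.} {\em Every PAC field that is not separably closed defines the random $n$-hypergraph for every $n$, on the field itself and without parameters. It even defines any finite family of independent random relations on ordered tuples} (Theorem \ref{main} and Corollary \ref{hyper}).
\medskip

One formula serves for all pseudofinite fields of all characteristics. For instance, the condition that
$$T^{20}+zT^{17}+yT^{13}+xT^{11}+1$$
has a root is a random relation on ordered triples $(x,y,z)$ of distinct elements.

The second result treats all {\em random $\Sigma$-structures}. In these, each $n$-element set is decorated freely with an element of a finite $\Sym(n)$-set $\Sigma_n$. Random hypergraphs, tournaments and hypertournaments are examples.

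\medskip
{\bf B.} {\em The random $\Sigma$-structure is interpretable in a pseudofinite field $F$ if and only if, for each $n$, every abelian subgroup of $\Sym(n)$ whose order involves only primes from $P(F)$ fixes a point of $\Sigma_n$} (Theorem \ref{class}).
\medskip

Theorem \ref{pacclass} gives a less explicit criterion for all PAC fields that are not separably closed. The third result says that, among structures with no algebraicity and no essentially new imaginaries, there are no further examples.

\medskip
{\bf C.} {\em An $\omega$-categorical structure in a finite relational language, with no algebraicity and with geometric elimination of imaginaries, is interpretable in some pseudofinite field if and only if it is a reduct of a random $\Sigma$-structure} (Theorem \ref{converse}).
\medskip

In particular, the empty and the random hypergraph are the only homogeneous $n$-hypergraphs with free amalgamation that a pseudofinite field can interpret. Measure-theoretic obstructions for many of the others were found by Braunfeld, Jahel and Marimon \cite{BJM}. We do not classify interpretable structures that have algebraicity or further imaginaries; a question about them closes the paper.

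\section{Preliminaries}

We write $K^s$ and $\widetilde K$ for the separable and algebraic closures of $K$, $\Gal(K)$ for its absolute Galois group, and $[n]$ for $\{1,\ldots,n\}$. Varieties are geometrically integral. Definitions may use parameters unless we say otherwise. A structure is {\em interpretable in} $K$ if some model of its theory is, and {\em definable on} $K$ if this model can be taken with universe $K$. A {\em reduct} of a structure has the same universe and $\emptyset$-definable relations.

\subsection{PAC and Pseudofinite Fields}

\begin{fact}[{\cite[Theorem 11.6.2]{FJ}}]\label{proj}
If $K$ is PAC then $\Gal(K)$ is projective: a continuous homomorphism $\Gal(K)\to B$ lifts along any epimorphism $A\to B$ of profinite groups.
\end{fact}

\begin{fact}\label{psf}
Let $F$ be pseudofinite.
\begin{enumerate}
\item[(a)] Every formula is equivalent to a Boolean combination of formulas $\exists t\, f(\bar x,t)=0$ with $f\in\zz[\bar x,t]$ \cite{Ki}. It is also equivalent to an existentially quantified system of polynomial equations over $F$ \cite{CDM}.
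\item[(b)] Let $H\supseteq F$ be perfect, with $\Gal(H)$ procyclic and $F$ relatively algebraically closed in $H$. Then $H$ is a relatively algebraically closed subfield of an elementary extension of $F$ (\cite{Ax,FJ}; see \cite[Section 2]{Be}).
\item[(c)] $\Th(F)$ is supersimple, and it eliminates imaginaries after an elementary substructure is named \cite{H}.
\end{enumerate}
\end{fact}

A finite group is a {\em $P(F)$-group} if all primes dividing its order lie in $P(F)$.

\begin{fact}[{\cite[Corollary 1.9]{BC}}]\label{bc}
Let $F\prec E$ be pseudofinite, and let $F\subseteq A\subseteq B\subseteq E$ be fields with $B/A$ finite. The permutations of $B$ that fix $A$ pointwise and are elementary in $E$ form an abelian $P(F)$-group.
\end{fact}

\subsection{Distinct Galois Extensions}

The following is a form of P.~Hall's lemma on products of simple groups.

\begin{lemma}\label{hall}
Let $m\geq5$, and let $L_1,\ldots,L_N$ be distinct Galois extensions of a field $E$, each with group $\Alt(m)$ or $\Sym(m)$. Then the subgroup $\Gal(L_1\cdots L_N/E)$ of $\Sym(m)^N$ contains $\Alt(m)^N$.
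\end{lemma}

\begin{proof}
Let $U_j$ be the normal subgroup fixing $L_j$ pointwise, and fix $i$. Proper quotients of $\Alt(m)$ and $\Sym(m)$ have order at most $2$, so $L_i\not\subseteq L_j$ for $j\neq i$. Hence the image of $U_j$ in $\Gal(L_i/E)$ is a nontrivial normal subgroup, and so contains $\Alt(m)$. An iterated commutator of the groups $U_j$, $j\neq i$, lies in $\bigcap_{j\neq i}U_j$. Its image still contains $\Alt(m)$, because $\Alt(m)$ is perfect. Thus the Galois group contains the $i$-th factor of $\Alt(m)^N$.
\end{proof}

\subsection{Random Structures}

A {\em palette} is a sequence $\Sigma=(\Sigma_1,\ldots,\Sigma_r)$, where $\Sigma_n$ is a nonempty finite set of {\em colours} with a right action of $\Sym(n)$. A {\em $\Sigma$-structure} on a set $V$ gives each tuple $\bar a$ of $n\leq r$ distinct elements a colour $\kappa(\bar a)\in\Sigma_n$, subject to
$$\kappa(\bar a\pi)=\kappa(\bar a)\pi, \qquad\text{where } \bar a\pi=(a_{\pi(1)},\ldots,a_{\pi(n)}).$$
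So one enumeration of each $n$-element set can be coloured freely, and this determines the rest. The language has a relation symbol for each colour. These classes of structures are essentially the parametric classes of Oberschelp \cite{Ob}.

A $\Sigma$-structure on $V$ is {\em random} if, for each finite $A\subseteq V$, every extension of the $\Sigma$-structure on $A$ by one point is realized in $V\setminus A$. By back-and-forth these axioms give a complete $\omega$-categorical theory with quantifier elimination. In examples, the unspecified $\Sigma_k$ are singletons. Two colours in $\Sigma_n$ with trivial action give the random $n$-hypergraph, and $\Sigma_2=\Sym(2)$ gives the random tournament.

Relations $R_1,\ldots,R_e$ on tuples of distinct elements of $V$ are {\em jointly random} if the following holds for each finite $A\subseteq V$. Consider the formulas $R_i(\bar a)$, where $\bar a$ is a tuple of distinct members of $A\cup\{x\}$ in which the variable $x$ occurs. Then every assignment of truth values to these formulas is realized by some element of $V\setminus A$.

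\section{Main Theorem}\label{S:main}

\begin{theorem}\label{main}
Let $K$ be a PAC field with a separable extension of degree $d>1$, and let $m$ be divisible by $4$ and by $2d$. Let $n_1,\ldots,n_e\geq 1$, and let $\ell_{i,j}$, for $i\in[e]$ and $j\in[n_i]$, be distinct primes with $m/2<\ell_{i,j}\leq m-3$. Put
$$g_i(T,x_1,\ldots,x_{n_i})=T^m+\sum_{j=1}^{n_i}x_jT^{\ell_{i,j}}+1.$$
For a tuple $\bar a$ of distinct elements of $K$, let $R_i(\bar a)$ hold if and only if $g_i(T,\bar a)$ has a root in $K$. Then $R_1,\ldots,R_e$ are jointly random.
\end{theorem}

By the prime number theorem, enough primes are available once $m$ is large. As in \cite{Be}, the proof rests on the independence of distinct extensions with alternating groups. The Galois groups will be computed in Section \ref{S:ext}. Here we show how to use them, by a version of the field crossing argument of \cite{FJ}.

\begin{proposition}\label{special}
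Let $K,d,m$ be as in Theorem \ref{main}. Let $f_1,\ldots,f_N\in K[X][T]$ be monic of degree $m$ in $T$ and separable over $K(X)$. Suppose that the Galois group of their joint splitting field over $K^s(X)$, as a subgroup of $\Sym(m)^N$, contains $\Alt(m)^N$. Then for each $I\subseteq[N]$ there are infinitely many $c\in K$ such that $f_i(c,T)$ has a root in $K$ exactly when $i\in I$.
\end{proposition}

\begin{proof}
Put $\Gamma=\Gal(K)$. We first show that every continuous character $\varepsilon:\Gamma\to\{\pm1\}$ is the sign of a continuous action on $m$ points with a fixed point, and also of one with no fixed point.

For the first action, let $\gamma$ act as the transposition $(1\,2)$ when $\varepsilon(\gamma)=-1$, and trivially otherwise. For the second, there are two cases. If $\varepsilon$ is trivial, take $m/d$ copies of a transitive $\Gamma$-set of size $d$; the sign is trivial since $m/d$ is even. If $\varepsilon$ is nontrivial, Fact \ref{proj} lifts it to an epimorphism $\Gamma\to\zz/4\zz$. This gives a transitive $\Gamma$-set of size $4$ with sign $\varepsilon$. Add $(m-4)/2$ copies of the two-element $\Gamma$-set defined by $\varepsilon$. This number is even, so the sign remains $\varepsilon$.

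Let $L$ be the joint splitting field over $K^s(X)$ and $G=\Gal(L/K(X))$. The actions on the roots and on $K^s$ embed $G$ in $\Sym(m)^N\times\Gamma$, and $G\supseteq\Alt(m)^N\times 1$. By Fact \ref{proj} the surjection $G\to\Gamma$ has a continuous section. Let $\varepsilon_i$ be the sign of the resulting action of $\Gamma$ on the roots of $f_i$. Choose $\varphi_i:\Gamma\to\Sym(m)$ with sign $\varepsilon_i$, having a fixed point exactly when $i\in I$. Then
$$\gamma\mapsto(\varphi_1(\gamma),\ldots,\varphi_N(\gamma),\gamma)$$
differs from the section by elements of $\Alt(m)^N$, so it takes values in $G$. Let $\Gamma$ act on $L$ through this map.

Let $\delta\in K[X]$ be any nonzero multiple of the product of the discriminants of the $f_i$. Let $B\subseteq L$ be the $K^s$-algebra generated by $X$, $1/\delta$ and all the roots. The action of $\Gamma$ on $B$ is continuous and semilinear. By Galois descent, $B=B^\Gamma\otimes_KK^s$ and $B^\Gamma$ is finitely generated over $K$. Since $L/K^s$ is separably generated, $B^\Gamma$ is the coordinate ring of a variety over $K$. A $K$-point of this variety gives a $\Gamma$-equivariant $K^s$-homomorphism $\theta:B\to K^s$.

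Put $c=\theta(X)$. Then $c\in K$ and $\delta(c)\neq0$, so $\theta$ is an equivariant bijection from the roots of $f_i$ to those of $f_i(c,T)$. Thus $f_i(c,T)$ has a root in $K$ exactly when $\varphi_i$ has a fixed point. The choice of $\delta$ allows us to avoid any finite set of values $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a finite subset of $K$, and consider a formula $R_i(\bar a)$ over it with the variable $X$ in position $j$. Its polynomial has the form
$$g_i(T,\bar a)=Q(T)+XT^{\ell},\qquad \ell=\ell_{i,j},$$
where $Q\in K[T]$ is monic of degree $m$ and $Q(0)=1$. The prime $\ell$ determines $i$ and $j$, and then $Q$ determines the other entries of $\bar a$. So different formulas give different pairs $(\ell,Q)$.

By Proposition \ref{covers} below, these polynomials have distinct splitting fields over $\widetilde K(X)$, with groups $\Alt(m)$ or $\Sym(m)$. By Lemma \ref{hall} their joint Galois group contains the product of the alternating groups. The group is the same over $K^s(X)$, since $\widetilde K/K^s$ is purely inseparable. Now apply Proposition \ref{special}.
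\end{proof}

\begin{corollary}\label{hyper}
Let $n\geq2$. A PAC field $K$ interprets the random $n$-hypergraph if and only if it is not separably closed. In that case the hypergraph is definable on $K$ without parameters, by a formula that depends only on $n$ and on the degree $d$ of one proper finite separable extension of $K$.
\end{corollary}

\begin{proof}
Separably closed fields are stable \cite{Wo}, and the random $n$-hypergraph is not. For the other direction, take one $n$-ary relation $R$ from Theorem \ref{main}. Call an $n$-element set an edge when $R$ holds for at least one of its enumerations.
\end{proof}

With $d=2$ we obtain a single formula for all pseudofinite fields. Each extension axiom therefore holds for this formula in all sufficiently large finite fields. The dependence on $d$ cannot be removed. Indeed, for each prime $p$ there is a perfect PAC field with absolute Galois group $\zz_p$, and a nonprincipal ultraproduct of these fields is algebraically closed.

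\section{Construction of Extensions}\label{S:ext}

The argument is the same in every characteristic. We need two classical facts \cite{DM}. By Jordan's theorem, a primitive subgroup of $\Sym(m)$ containing a cycle of prime length at most $m-3$ contains $\Alt(m)$. For $m\geq7$, the subgroups of index $m$ in $\Alt(m)$ or $\Sym(m)$ are the point stabilizers.

\begin{proposition}\label{covers}
Let $C$ be an algebraically closed field and $\ell$ a prime with $m/2<\ell\leq m-3$. Let $Q\in C[T]$ be monic of degree $m$ with $Q(0)=1$. Then $Q(T)+XT^\ell$ is irreducible and separable over $C(X)$, with Galois group $\Alt(m)$ or $\Sym(m)$. For fixed $m$, its splitting field determines $\ell$ and $Q$.
\end{proposition}

\begin{proof}
If $t$ is a root, then $X=-Q(t)/t^\ell$. This rational function of $t$ has degree $m$, so the polynomial is irreducible. Its poles are $0$ and $\infty$, of orders $\ell$ and $m-\ell$. These are coprime, as $0<m-\ell<\ell$. Hence $X$ is not a $p$-th power in $C(t)$ for any prime $p$, and $C(t)/C(X)$ is separable.

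Let $G$ be the Galois group. The ramification index $\ell$ divides $|G|$, so $G$ has an element of order $\ell$. It is an $\ell$-cycle because $2\ell>m$. In a nontrivial block system, both the size and the number of the blocks are at most $m/2<\ell$. So no element of order $\ell$ preserves such a system. Thus $G$ is primitive, and Jordan's theorem applies.

Suppose that $Q'(T)+XT^{\ell'}$ is another such polynomial with the same splitting field. Our inequalities give $m\geq7$. So the stabilizer of $t$ is also the stabilizer of a root $t'$ of the second polynomial, and $C(t)=C(t')$. In this field $X$ has exactly two poles, only one of which has order greater than $m/2$. It follows that $\ell=\ell'$, and that $t$ and $t'$ have the same zero and the same pole. Hence $t'=\lambda t$ for some $\lambda\in C^\times$, and
$$Q'(\lambda T)=\lambda^\ell Q(T).$$
The constant terms give $\lambda^\ell=1$, and the leading terms give $\lambda^{m-\ell}=1$. So $\lambda=1$ and $Q=Q'$.
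\end{proof}

\section{Other Random Structures}

Call $G\leq\Sym(n)$ a {\em symmetry group over $K$} if, in some elementary extension of $K$, there is a tuple $\bar a$ of $n$ distinct elements such that $\bar a\pi$ and $\bar a$ have the same type over $K$ for all $\pi\in G$. These groups turn out to be the only obstruction.

\begin{theorem}\label{pacclass}
Let $K$ be a PAC field that is not separably closed, and $\Sigma$ a palette. The random $\Sigma$-structure is definable on $K$ if and only if, for each $n\leq r$, every symmetry group $G\leq\Sym(n)$ over $K$ fixes a colour in $\Sigma_n$.
\end{theorem}

\begin{proof}
If $\kappa$ is definable over $K$ and $\bar a$ witnesses that $G$ is a symmetry group, then $G$ fixes $\kappa(\bar a)$.

For the converse, we first define some $\Sigma$-structure $\kappa_0$ on $K$. The group $\Sym(n)$ acts on the compact space of types over $K$ of $n$ distinct elements. The stabilizer $G$ of a type is a symmetry group, so it fixes a colour $\alpha$. Choose a clopen neighbourhood $U$ of the type with $U\pi=U$ for $\pi\in G$ and $U\pi\cap U=\emptyset$ for $\pi\notin G$. Giving $U\pi$ the colour $\alpha\pi$ defines an equivariant colouring of the invariant clopen set $\bigcup_\pi U\pi$. Finitely many such sets cover the space. List them, and let $\kappa_0$ use the first one that applies.

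Theorem \ref{main} provides jointly random relations $R_\alpha$, one of arity $n$ for each $\alpha\in\Sigma_n$ and each $n\leq r$. Call an $n$-element set {\em decided} if exactly one pair $(\bar a,\alpha)$, with $\bar a$ an enumeration of the set, satisfies $R_\alpha(\bar a)$. In that case put $\kappa(\bar a\pi)=\alpha\pi$ for all $\pi$. On the other sets put $\kappa=\kappa_0$. This is a definable $\Sigma$-structure.

Given a one-point extension of a finite substructure, choose an enumeration $\bar a$ of each set of size at most $r$ containing the new point, and let $\alpha$ be its prescribed colour. Require that $R_\alpha(\bar a)$ hold and that all other instances of the relations on enumerations of this set fail. Joint randomness gives an element that meets all these requirements, and it realizes the extension.
\end{proof}

For pseudofinite fields the criterion becomes explicit, and it governs arbitrary interpretations as well. The next proof adapts the power series construction of \cite[Theorem 7]{BH} to an arbitrary definable set.

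\begin{lemma}\label{sym}
Let $F$ be pseudofinite, $X$ an infinite definable set in $F$, and $G\leq\Sym(n)$ an abelian $P(F)$-group. In some elementary extension of $F$ there are distinct $b_1,\ldots,b_n\in X$ such that $\bar b\pi$ and $\bar b$ have the same type over $F$ for all $\pi\in G$.
\end{lemma}

\begin{proof}
Define $X$ by an existentially quantified system of equations. In an elementary extension, take a point of $X$ outside $F$ together with witnesses for the quantifiers, and let $V$ be the locus of this tuple over $F$. Then $V$ is a variety, of dimension $e\geq1$ say. It has a nonconstant projection $f$ that maps its points in any elementary extension into $X$. As $F$ is PAC, $V$ has a smooth $F$-point. Expand the coordinates of $V$ as power series $y(\xi)$ over $F$ in local parameters $\xi=(\xi_1,\ldots,\xi_e)$ at this point.

Let $H$ be the field of Hahn series over $F$ with exponents in $\qq^{ne}$, ordered lexicographically. It is perfect and maximally complete with divisible value group. So its finite extensions all come from the coefficient field, and $\Gal(H)\cong\Gal(F)$. By Fact \ref{psf}(b), $H$ is relatively algebraically closed in some $E\succ F$. By Fact \ref{psf}(a), every $F$-automorphism of $H$ is elementary in $E$.

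Let $G$ act on an $F$-vector space with basis $u_{ij}$, $i\in[n]$, $j\in[e]$, by $u_{ij}\mapsto u_{\pi(i)j}$. This action is diagonalizable. Its eigenvalues lie in the group $\mu\subseteq F^\times$ of roots of unity whose orders involve only primes from $P(F)$. Identify an eigenbasis with the monomials $t^\gamma\in H$, where $\gamma$ runs through the standard basis of $\qq^{ne}$. The $u_{ij}$ become algebraically independent elements of positive valuation. Put $u_i=(u_{i1},\ldots,u_{ie})$. The points $y(u_i)\in V(H)$ are independent generic points of $V$ over $F$, so the points $b_i=f(y(u_i))\in X(E)$ are distinct.

For $\pi\in G$, the eigenvalues of $\pi$ define a homomorphism $\zz^{ne}\to\mu$. Since $\mu$ is divisible, it extends to $\chi:\qq^{ne}\to\mu$. The map $\sum c_\gamma t^\gamma\mapsto\sum \chi(\gamma)c_\gamma t^\gamma$ is an $F$-automorphism of $H$. It commutes with substitution into power series and sends $u_i$ to $u_{\pi(i)}$. Hence it sends $b_i$ to $b_{\pi(i)}$.
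\end{proof}

\begin{theorem}\label{class}
For a pseudofinite field $F$ and a palette $\Sigma$, the following are equivalent.
\begin{enumerate}
\item The random $\Sigma$-structure is definable on $F$.
\item The random $\Sigma$-structure is interpretable in $F$.
\item For each $n\leq r$, every abelian $P(F)$-subgroup of $\Sym(n)$ fixes a colour in $\Sigma_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). By Fact \ref{psf}(c) we may take the universe to be a definable set $X$. If $G$ is an abelian $P(F)$-subgroup of $\Sym(n)$, then $G$ fixes the colour of the tuple $\bar b$ from Lemma \ref{sym}. This proves (3).

Assume (3), and let $\bar a$ witness that $G$ is a symmetry group over $F$. Then $G$ acts faithfully on $B=F(\bar a)$ by elementary automorphisms. Fact \ref{bc}, applied with $A=B^G$, shows that $G$ is an abelian $P(F)$-group. Now (1) follows from Theorem \ref{pacclass}.
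\end{proof}

\begin{corollary}\label{all}
A pseudofinite field $F$ interprets the random tournament if and only if $2\notin P(F)$. It interprets all random $\Sigma$-structures if and only if $P(F)=\emptyset$.
\end{corollary}

\begin{proof}
A group acting on $\Sigma_n=\Sym(n)$ by translation has a fixed point only if it is trivial. Apply Theorem \ref{class} with $n=2$, and with $n=p$ for $p\in P(F)$. If $P(F)=\emptyset$, then condition (3) always holds.
\end{proof}

\section{A Converse}

A structure has {\em no algebraicity} if $\acl(A)=A$ for every set $A$ of its elements. It has {\em geometric elimination of imaginaries} if every imaginary is interalgebraic with a finite tuple of elements.

\begin{theorem}\label{converse}
Let $M$ be a countably infinite $\omega$-categorical structure in a finite relational language, with no algebraicity and with geometric elimination of imaginaries. The following are equivalent.
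\begin{enumerate}
\item $M$ is interpretable in some pseudofinite field.
\item $M$ is a reduct of the countable random $\Sigma$-structure for some palette $\Sigma$.
\item $M$ is definable on every pseudofinite field $F$ with $P(F)=\emptyset$.
\end{enumerate}
\end{theorem}

By Theorem \ref{class}, (2) implies (3). A nonprincipal ultraproduct of the fields with $2^\ell$ elements, $\ell$ prime, has $P(F)=\emptyset$, so (3) implies (1).

We assume (1) and prove (2). We first find a variety whose independent generic points suffice to realize all types of $M$. We then show that the structure on such points is described by finitely many colours that can be chosen freely. The second step is related to the higher amalgamation results of \cite{CH,H} and to the algebraic hypergraph regularity lemma of Chevalier and Levi \cite{CL}.

\subsection{Choice of a Variety}

By Fact \ref{psf}(c), a saturated model $\mm$ of $\Th(M)$ is definable in a large saturated pseudofinite field $\ee$, with universe $X\subseteq\ee^\nu$. Also $\Th(M)$ is supersimple. By an {\em $M$-type} we mean a complete type in the sense of $\mm$.

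By $\omega$-categoricity there are finitely many strong $1$-types over $\emptyset$, and each is a definable set. We add unary predicates for them. This preserves all our hypotheses, and it suffices to prove (2) for the expansion. So we may assume that the $1$-types over $\emptyset$ are strong types.

We use the following facts on supersimple theories \cite{Wa}. The independence theorem holds for strong types. The canonical base of a strong type is a set of imaginaries, and it is definable over any infinite Morley sequence in that type.

\begin{lemma}\label{amalg}
Let $A_1,A_2\subseteq\mm$ be finite and disjoint. Let $q_i(x)$ be a nonalgebraic $M$-type over $A_i$, and suppose that $q_1$ and $q_2$ agree over $\emptyset$. Then $q_1\cup q_2$ extends to a nonalgebraic $M$-type over $A_1\cup A_2$.
\end{lemma}

\begin{proof}
We claim that disjoint finite sets $A,B$ are independent over $\emptyset$. Let $(B_i)$ be a Morley sequence in the strong type of $B$ over $A$. Each $B_i$ is disjoint from $A$. An element of the canonical base is algebraic both over $A$ and over $\bigcup B_i$. It is interalgebraic with a tuple from $\mm$, and this tuple must lie in $A\cap\bigcup B_i=\emptyset$. So the canonical base is algebraic over $\emptyset$, which proves the claim.

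In particular $A_1$ and $A_2$ are independent, and neither $q_i$ forks over $\emptyset$. The independence theorem gives a common nonforking extension, which is nonalgebraic.
\end{proof}

\begin{lemma}\label{variety}
Let $p(x)$ be an $M$-type over $\emptyset$ in one variable. There are a variety $W_p\subseteq\mathbb{A}^\nu$ over $\ee$ of positive dimension and a finite set $A_p\subseteq\mm$ with the following property. If $q\supseteq p$ is a nonalgebraic $M$-type over a finite set disjoint from $A_p$, then the realizations of $q$ in $W_p$ are Zariski dense in $W_p$.
\end{lemma}

\begin{proof}
All types in this proof are nonalgebraic extensions of $p$ over finite sets. Call a Zariski closed $Z\subseteq\ee^\nu$ {\em large} if, for some finite $A_0$, every type over a set disjoint from $A_0$ has infinitely many realizations in $Z$. The whole space is large. Let $Z$ be a minimal large closed set, with witness $A_p$.

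Let $q$ be a type over a set $A$ disjoint from $A_p$, and let $Z_1,\ldots,Z_l$ be proper closed subsets of $Z$. None of them is large. So we can successively choose types $q_i$ with only finitely many realizations in $Z_i$, over sets disjoint from one another and from $A\cup A_p$. By Lemma \ref{amalg}, the types $q,q_1,\ldots,q_l$ have a common nonalgebraic extension over the union of their domains. This extension has infinitely many realizations in $Z$, but finitely many in each $Z_i$. Hence $q$ is realized in $Z\setminus\bigcup Z_i$.

This shows that $Z$ is irreducible and that the realizations of $q$ are dense in it. Let $W_p$ be the Zariski closure of $Z$ in $\mathbb{A}^\nu$. As the closure of an infinite irreducible set of rational points, it is a variety over $\ee$ of positive dimension.
\end{proof}

Let $p_1,\ldots,p_h$ be the $1$-types over $\emptyset$, and put $W=W_{p_1}\times\cdots\times W_{p_h}$. Choose a countable $k\prec\ee$ over which $\mm$, the varieties $W_{p_j}$ and the points of the sets $A_{p_j}$ are defined. Fix a topological generator $\sigma_\ee$ of $\Gal(\ee)$, and let $\sigma_0$ be its restriction to $\widetilde k$.

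\subsection{Independent Systems of Fields}

Let $a_v=(a_v^1,\ldots,a_v^h)$, for $v\in\nn$, be independent generic points of $W$ over $k$ in an algebraically closed extension of $\widetilde k$. For a finite $s\subseteq\nn$, let $K_s$ be the perfect closure of $k(a_v:v\in s)$, let $\Omega_s$ be its algebraic closure, and put $G_s=\Gal(\Omega_s/K_s)$. Let $\Omega_{\partial s}$ be the join of $K_s$ and the fields $\Omega_t$, $t\subsetneq s$. A {\em transport} along a bijection $f:s\to s'$ is a $k$-isomorphism $\Omega_s\to\Omega_{s'}$ sending each $a_v$ to $a_{f(v)}$.

The next lemma is the known amalgamation property of such systems (compare \cite{CH}). We include a proof.

\begin{lemma}\label{glue}
Let $\mathcal I$ be a nonempty family of subsets of $s$, closed under taking subsets. Let $g_t\in G_t$, for $t\in\mathcal I$, be compatible with restriction. Then the $g_t$ have a common extension in $G_s$.
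\end{lemma}

\begin{proof}
List the subsets of $s$ in an order that extends inclusion and begins with $\mathcal I$. Let $\mathcal J$ be a nonempty initial segment and $u$ the next set. Write $\Omega_{\mathcal J}$ for the join of the $\Omega_t$ with $t\in\mathcal J$, and $\Omega'$ for the join of the $\Omega_t$ with $t\subsetneq u$. We claim that $\Omega_u$ and $\Omega_{\mathcal J}$ are linearly disjoint over $\Omega'$.

Suppose that $\sum\lambda_i\omega_i=0$, with $\omega_i\in\Omega_u$, $\lambda_i\in\Omega_{\mathcal J}$ and $\lambda_1\neq0$. After clearing denominators, the $\lambda_i$ are integer polynomials in a finite set $Y$ of elements of the fields $\Omega_t$, $t\in\mathcal J$. Let $\xi$ be the union of transcendence bases of the extensions $k(a_v)/k$, $v\in s\setminus u$. It is algebraically independent over $\Omega_u$. An element $y\in Y\cap\Omega_t$ is a root of a nonzero polynomial with coefficients in $\Omega_{t\cap u}[\xi]$.

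The domain $\Omega_u[\xi,Y,1/\lambda_1]$ is finitely generated and algebraic over $\Omega_u[\xi]$. So every specialization of $\xi$ in $\Omega_u$ outside some hypersurface extends to an $\Omega_u$-homomorphism from this domain to $\Omega_u$. Choose such a specialization with values in $\widetilde k$, at which the leading coefficients of the above polynomials do not vanish. Then $y$ is sent into $\Omega_{t\cap u}$. This field lies in $\Omega'$, because $u\not\subseteq t$. We obtain a nontrivial relation among the $\omega_i$ over $\Omega'$, proving the claim.

We now construct the extension along the list. Suppose that we have an automorphism of $\Omega_{\mathcal J}$ inducing an element of $G_t$ for each $t\in\mathcal J$, equal to $g_t$ when $t\in\mathcal I$. By the claim, it suffices to find an element of $G_u$ that agrees with it on $\Omega'$. If $u\in\mathcal I$, take $g_u$. Otherwise, if $|u|\geq2$, then $K_u\subseteq\Omega'$ and any extension to $\Omega_u$ will do. If $|u|=1$, use that $K_u$ is linearly disjoint from $\Omega'=\widetilde k$ over $k$.
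\end{proof}

A {\em Frobenius} on $s$ is an element $\sigma\in G_s$ extending $\sigma_0$. Since $\Gal(k)$ is abelian, transports carry Frobenius elements to Frobenius elements. A {\em realization} of $\sigma$ is a $k$-embedding $\iota:\Omega_s\to\widetilde\ee$ with $\iota\sigma=\sigma_\ee\iota$.

Realizations exist. By Fact \ref{psf}(b) and saturation, $\Fix(\sigma)$ embeds over $k$ as a relatively algebraically closed subfield of $\ee$. Let $\iota$ extend this embedding. Then $\iota^{-1}\sigma_\ee\iota$ and $\sigma$ both lie in $\Gal(\Fix(\sigma))$ and extend $\sigma_0$. They are equal, because restriction from this procyclic group onto $\Gal(k)\cong\widehat\zz$ is injective.

By Fact \ref{psf}(a), the type over $k$ of the points $\iota(a_v)\in W(\ee)$ depends only on $\sigma$, and it is respected by transports. Moreover, the truth of any one formula depends only on the restriction of $\sigma$ to a finite Galois extension of $K_s$. Fix a bound $r\geq1$ for the arities in the language of $M$.

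\begin{lemma}\label{level}
There are finite Galois extensions $L_u/K_u$, for $|u|\leq r$, with the following properties.
\begin{enumerate}
\item[(a)] $L_t\subseteq L_u$ for $t\subseteq u$, and transports $\Omega_u\to\Omega_{u'}$ map $L_u$ onto $L_{u'}$.
\item[(b)] For $u\neq\emptyset$, the fields $L_u$ and $\Omega_{\partial u}$ are linearly disjoint over the join $L_{\partial u}$ of $K_u$ and the $L_t$, $t\subsetneq u$.
\item[(c)] The restriction of a Frobenius to $L_u$ decides which of the points $\iota(a_v^j)$, $v\in u$, $j\in[h]$, lie in $X$, and which atomic formulas of $\mm$ hold among them.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite Galois extension of $K_{[n]}$ has finitely many images under transports along permutations of $[n]$. Their join is invariant, so it transports to a well defined extension of $K_u$ for every $n$-element set $u$.

Choose such invariant families $L'_u$, large enough for (c), by downward induction on $|u|$. The field $L'_u\cap\Omega_{\partial u}$ is finite over $K_u$. So at the next step we can also arrange that it lies in the join of $K_u$ and the $L'_t$ with $t\subseteq u$, $|t|=|u|-1$.

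Let $L_u$ be the join of all $L'_t$ with $t\subseteq u$. Then (a) and (c) hold. The Galois extension $L'_u$ is linearly disjoint from $\Omega_{\partial u}$ over $L'_u\cap\Omega_{\partial u}$, which lies in $L_{\partial u}$. Since $L_u=L'_uL_{\partial u}$, this gives (b).
\end{proof}

\subsection{Diagrams and Patterns}

To glue Frobenius elements we must remove the ambiguity caused by conjugation. A {\em frame} on $u$, where $|u|=n\leq r$, is an isomorphism $L_{[n]}\to L_u$ induced by a transport along some bijection $[n]\to u$. A {\em diagram} on a finite set $s$ consists of
\begin{itemize}
\item a Frobenius $\sigma$ on $s$;
\item a map $j:s\to[h]$ such that the points $b_v=\iota(a_v^{j(v)})$ lie in $X$, where $\iota$ realizes $\sigma$;
\item a frame $z_u$ on each $u\subseteq s$ with $|u|\leq r$.
\end{itemize}
The $b_v$ are the {\em points} of the diagram. They are distinct and lie outside $k^\nu$, being independent generic points of varieties of positive dimension. Their $M$-type depends only on the diagram.

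Two diagrams $(\sigma',j',z')$ and $(\sigma,j,z)$ on $u$, with $|u|\leq r$, are {\em equivalent} if $j'=j$ and there is $g\in\Gal(L_u/K_u)$ such that
$$g\sigma'g^{-1}=\sigma \text{ on } L_u,\qquad gz'_t=z_t\ \text{ for all } t\subseteq u.$$
Such a $g$ is unique, since it must equal $z_u(z'_u)^{-1}$. Let $D(u)$ be the finite set of equivalence classes. There are restriction maps $D(u)\to D(t)$ for $t\subseteq u$. A bijection $u\to u'$ induces a bijection $D(u)\to D(u')$, since two transports along it differ by an element of $G_{u'}$. The set $D(\emptyset)$ has one element. Each $D(\{v\})$ is nonempty, since by Lemma \ref{variety} and saturation $W(\ee)$ has a generic point over $k$ whose first component lies in $X$.

A {\em pattern} on a set $s$ is a family $d_u\in D(u)$, for $u\subseteq s$ with $|u|\leq r$, that is compatible with restriction. Every diagram has a pattern. By Lemma \ref{level}(c), every pattern defines a structure on $s$ in the language of $M$. For the pattern of a diagram, this is the structure that $\mm$ induces on its points.

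\begin{lemma}\label{realize}
\begin{enumerate}
\item[(a)] Suppose given a pattern on a finite set $s$, and a diagram on $s'\subseteq s$ whose pattern is the restriction to $s'$. Then the diagram extends to a diagram on $s$ with the given pattern.
\item[(b)] If $1\leq|u|\leq r$, then every compatible family $d_t\in D(t)$, $t\subsetneq u$, consists of the restrictions of some element of $D(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pattern prescribes $j$. We go through the subsets $u\not\subseteq s'$ in order of size, and define compatible Frobenius elements $\sigma_u$ and frames $z_u$. By Lemma \ref{glue}, the $\sigma_t$ with $t\subsetneq u$ have a common extension $\tau\in G_u$. If $|u|>r$, put $\sigma_u=\tau$.

If $|u|\leq r$, choose a diagram $(\sigma',j,z')$ representing $d_u$. For $t\subsetneq u$, let $g_t\in\Gal(L_t/K_t)$ be the equivalence from its restriction to the diagram already built on $t$. By uniqueness, the $g_t$ are compatible.

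They lift to compatible elements of the groups $G_t$, by induction on $|t|$. Indeed, by Lemma \ref{glue} the lifts on the proper subsets of $t$ combine to an automorphism of $\Omega_{\partial t}$ over $K_t$. This agrees with $g_t$ on $L_{\partial t}$, so Lemma \ref{level}(b) gives a common extension. Applying Lemma \ref{glue} again, we get $g\in G_u$ extending every $g_t$.

Replace $(\sigma',z')$ by $(g\sigma'g^{-1},gz')$, which still represents $d_u$. Now $z'_t=z_t$ for $t\subsetneq u$, and $\sigma'$ agrees with $\tau$ on $L_{\partial u}$. By Lemma \ref{level}(b) there is $\sigma_u\in G_u$ that agrees with $\sigma'$ on $L_u$ and with $\tau$ on $\Omega_{\partial u}$. Put $z_u=z'_u$. The diagram on $u$ now has class $d_u$.

(b) For $|u|=1$ this says that $D(u)\neq\emptyset$. For $|u|\geq2$, carry out the above construction on the proper subsets of $u$. Then glue the $\sigma_t$ by Lemma \ref{glue}, and choose any frame on $u$.
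\end{proof}

\subsection{Proof of the Converse}

We turn the free choice of patterns into a palette, in the spirit of Kruckman's treatment of disjoint $n$-amalgamation \cite{Kr}. Let $\Sigma_n$ be the set of functions that assign to each compatible family $(d_t)_{t\subsetneq[n]}$ an element of $D([n])$ restricting to it. This set is finite, and it is nonempty by Lemma \ref{realize}(b). The group $\Sym(n)$ acts on it by conjugation.

Let $\mathcal R$ be the random $\Sigma$-structure on $\nn$. It attaches to each $n$-element set $u$, with $1\leq n\leq r$, a function of this kind with values in $D(u)$. By equivariance the function does not depend on the enumeration of $u$. Applying these functions in order of size produces a pattern on $\nn$. This pattern defines a structure $M'$ in the language of $M$, and $M'$ is a reduct of $\mathcal R$.

Every pattern on $s\cup\{v\}$, with $v\notin s$, that extends the pattern of $\mathcal R$ on a finite set $s$ is realized in $\mathcal R$ over $s$. To see this, choose for each new subset a function that takes the required value on the required family, and use that $\mathcal R$ is random.

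We show that $M'\cong M$ by back-and-forth. Call a map $v\mapsto m_v$ from a finite set $s\subseteq\nn$ to $M$ {\em good} if there is a diagram on $s$, with the pattern given by $\mathcal R$, whose points $(b_v)$ have the same $M$-type as $(m_v)$. The empty map is good, and good maps are partial isomorphisms from $M'$ to $M$. Fix a good map and a diagram witnessing this.

Let $v\notin s$. By Lemma \ref{realize}(a), the diagram extends to $s\cup\{v\}$ with the pattern given by $\mathcal R$. Since $M$ is $\omega$-saturated, there is $m_v\in M$ for which the extended map is good.

Now let $m\in M$ lie outside the range, and let $p_j$ be its type over $\emptyset$. Fix a realization $\iota$ of the Frobenius $\sigma$ of the diagram. The type of $m$ over $(m_v)$ corresponds to a nonalgebraic $M$-type $q$ over the points $(b_v)$. These points lie outside $A_{p_j}\subseteq k^\nu$. By Lemma \ref{variety} and saturation, $q$ is realized by a generic point of $W_{p_j}$ over $\iota(\Omega_s)$. Since $\ee$ is PAC and saturated, this point is the $j$-th component of some $a\in W(\ee)$ that is generic over $\iota(\Omega_s)$.

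Pick $w\notin s$, and extend $\iota$ to $\Omega_{s\cup\{w\}}$ so that $\iota(a_w)=a$. Then $\iota^{-1}\sigma_\ee\iota$ is a Frobenius extending $\sigma$. Giving $w$ the label $j$ and choosing any new frames, we obtain a diagram on $s\cup\{w\}$ that extends the given one. Its pattern is realized in $\mathcal R$ over $s$ by some $w'$. Transporting the diagram along $w\mapsto w'$, by a transport that fixes $\Omega_s$, shows that $w'\mapsto m$ is a good extension.

Hence $M\cong M'$, and Theorem \ref{converse} is proved. \hfill$\Box$

\subsection{Hypergraphs with Free Amalgamation}

\begin{corollary}
Let $n\geq2$, and let $M$ be a countably infinite homogeneous $n$-hypergraph with at least one edge, whose age has free amalgamation. If $M$ is interpretable in a pseudofinite field, then $M$ is the random $n$-hypergraph.
\end{corollary}

\begin{proof}
Such an $M$ has no algebraicity, and it has weak, hence geometric, elimination of imaginaries \cite[Lemma 2.7]{MT}. So it is a reduct of a random $\Sigma$-structure, and we may assume $r\geq n$. By quantifier elimination, whether an $n$-tuple is an edge depends only on the colours of its subtuples.

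Let $Y$ be an edge together with an isolated vertex, linearly ordered. By the Ne\v{s}et\v{r}il--R\"odl theorem \cite{NR}, the linearly ordered members of a free amalgamation class form a Ramsey class. Apply this to subsets of each size $l<n$, colouring a subset by the colour of its increasing enumeration. We obtain a copy of $Y$ in $M$ in which all increasing $l$-tuples have one colour $\alpha_l$, for each $l<n$.

Now $Y$ contains both an edge and a non-edge. So there are $\beta,\beta'\in\Sigma_n$ such that an increasing $n$-tuple with lower colours $\alpha_l$ is an edge if its colour is $\beta$, and a non-edge if its colour is $\beta'$. These colours can be assigned freely on any finite ordered set. Hence every finite $n$-hypergraph embeds in $M$, and $M$ is random by homogeneity.
\end{proof}

Neither the hypothesis on algebraicity nor the one on imaginaries can be dropped from Theorem \ref{converse}. Consider an equivalence relation with infinitely many classes, all of size two or all infinite. Both structures are interpretable in any infinite field. Neither is a reduct of a random $\Sigma$-structure, because there the extension axioms show that a $\emptyset$-definable equivalence relation has only finitely many classes with more than one element. Both are, however, interpretable in such a structure. We leave open whether every structure that is homogeneous in a finite relational language and interpretable in a pseudofinite field is interpretable in a random $\Sigma$-structure.

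\end{document}
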